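\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\git}{/\!\!/}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Associated varieties of invariant subalgebras]{Associated varieties of invariant subalgebras of vertex superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the associated variety of the orbifold $V^G$ of a simple, strongly finitely generated vertex superalgebra $V$ under a reductive group $G$. Each element $\xi$ of the Lie algebra $\g$ deforms $V$ to a vertex superalgebra $V^\xi$, and the associated varieties of these deformations form a family $\tX$ over $\g$. We prove that $\tX\git G\to X_{V^G}$ is finite and surjective, and bijective over the regular semisimple classes. If $V$ is freely generated, the normalization of $X_{V^G}$ is therefore $(\g\times X_V)\git G$. If $V$ is $C_2$-cofinite, the dimension of $X_{V^G}$ is the rank of $G$. We also determine the associated varieties of Heisenberg cosets and of all reductive orbifolds of the small $\mathcal N=4$ superconformal algebra at nonzero level.
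\end{abstract}

\maketitle

\section{Introduction}

The associated variety $X_V$ of a strongly finitely generated vertex algebra $V$ is the affine Poisson variety defined by Zhu's commutative algebra \cite{Zhu96,Ara12}. It is a point exactly when $V$ is $C_2$-cofinite, and $V$ is called quasi-lisse when it has finitely many symplectic leaves \cite{AK18}. For the vertex algebra of a four-dimensional superconformal field theory it is expected to be the Higgs branch \cite{BR18}. Taking invariants is one of the few general ways to produce new vertex algebras, so it is a basic problem to understand its effect on $X_V$.

Orbifolds are usually studied through their strong generators. For the small $\mathcal N=4$ superconformal algebra $V^k(\mathfrak n_4)$, Creutzig, Linshaw and Riedler \cite{CLR22} found minimal strong generators of a $U(1)$-orbifold and of a $\mathbb Z/2\mathbb Z$-orbifold. Such a list embeds the associated variety in an affine space. The equations, however, come from normally ordered relations, which can rarely be computed. In this paper we describe $X_{V^G}$ for every reductive group $G$, without using generators or relations.

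\subsection{Associated varieties of orbifolds}
The relation between orbifolds and associated varieties is discussed by Lian and Linshaw in \cite{LL21}. The general results so far concern finite groups. Miyamoto \cite{Miy15} proved that $C_2$-cofiniteness passes to the invariants of a finite solvable group, and a quasi-lisse analogue was conjectured in \cite{ADFLM24}. The work closest to ours is that of Riesen \cite{Rie26}, who studies $X_{V^G}$ for simple $V$ and arbitrary finite $G$, and proves that $V^G$ is then strongly finitely generated. See also \cite{Sun26}. We claim no novelty for finite groups.

When $\dim G>0$ the obvious candidate $X_V\git G$ is wrong. The associated variety of the rank one $bc$-system is a point, while its $U(1)$-orbifold is a Heisenberg algebra, whose associated variety is a line. We know of no earlier general description in this case.

\subsection{The twisted associated variety}
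The missing points come from the Lie algebra $\g$ of $G$. For $\xi\in\g$, the formula
\[
Y^\xi(a,z)=Y(e^{-z\xi}a,z)
\]
defines a new vertex algebra $V^\xi$ on the vector space $V$. The varieties $X_{V^\xi}$ are the fibers of an affine $G$-variety $\tX\to\g$. Each $V^\xi$ contains $V^G$ as a subalgebra, so restriction defines a Poisson morphism
\[
q:\tX\git G\longrightarrow X_{V^G}.
\]
Our main result combines Theorems \ref{thm:finite} and \ref{thm:onto}.

\begin{thm}\label{thm:main}
Let $V=\bigoplus_{r\in\frac12\mathbb Z_{\ge0}}V_r$ be a strongly finitely generated vertex superalgebra with $V_0=\C\vac$. Let $G$ be a reductive group of graded automorphisms which acts faithfully on the simple quotient of $V$.
\begin{enumerate}
\item The morphism $q$ is finite and surjective.
\item If $(\xi,y),(\xi',y')\in\tX$ have the same image in $X_{V^G}$, then $\xi$ and $\xi'$ have the same image in $\g\git G$. If moreover $\xi$ and $\xi'$ are semisimple, the two points have the same image in $\tX\git G$.
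\end{enumerate}
In particular $q$ is bijective over the regular semisimple classes of $\g\git G$, and bijective everywhere if $\g$ is abelian.
\end{thm}

No conformal vector is assumed, $G$ may be disconnected, and $\g$ need not come from currents in $V$. The following consequences are proved in Section \ref{sec:examples}.

\begin{thm}\label{thm:cons}
Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item If $V$ is freely generated, or if $\g$ acts by zero modes of currents, there is a finite, surjective and birational morphism $(\g\times X_V)\git G\to X_{V^G}$.
\item If $V$ is a simple $C_2$-cofinite vertex operator algebra, then $\dim X_{V^G}=\operatorname{rank}G$.
\item In these cases $V^G$ is never quasi-lisse when $\dim G>0$.
\item If $G$ is a torus whose Lie algebra generates a Heisenberg subalgebra with coset $\mathcal C$, then $X_V\git G\to X_{\mathcal C}$ is finite and bijective.
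\end{enumerate}
\end{thm}

For example, the associated variety of the orbifold $V^k(\mathfrak n_4)^{U(1)}$ of \cite{CLR22} has normalization $\C^4$ for every $k\neq0$. The map $q$ is in general not an isomorphism. We do not decide whether it is injective over the remaining classes when $\g$ is nonabelian.

\subsection{The method}
The main difficulty is surjectivity: a character of the $C_2$-algebra of $V^G$ does not visibly contain an element of $\g$. We show that its correlation functions are exponential polynomials, and that the exponents are the eigenvalues of a semisimple element of $\g$. After the exponentials are removed, the fields still grow polynomially at infinity. We remove this growth by gauge transformations, and the element $\xi$ appears as the limit of the resulting connection.

The last step follows the pattern of the theory of depth of Moy and Prasad \cite{MP94} and its version for connections \cite{BS18}. Twisting a vertex algebra by a connection is a standard construction \cite{FB04}. We also use Nahm's reduction of correlation functions \cite{Nah94}, and degree bounds of the kind used by Miyamoto \cite{Miy15}. As an auxiliary fact we need that $V^G$ is strongly finitely generated. Besides \cite{Rie26}, such results are available for free field algebras and for generic members of families \cite{Lin10,ACKL17,CL19}. We derive the version we need from the differential equation that produces the exponentials.

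\subsection{Organization}
Section \ref{sec:background} fixes notation. Section \ref{sec:ode} derives the differential equation. In Section \ref{sec:twisted} we construct $\tX$ and prove everything in Theorem \ref{thm:main} except surjectivity, which occupies Sections \ref{sec:exp} and \ref{sec:onto}. Section \ref{sec:examples} contains the applications.

\section{Background}\label{sec:background}

\subsection{Vertex algebras}
By a vertex algebra we mean a vertex superalgebra over $\C$. Signs $\pm$ depend only on parities. A \emph{graded} vertex algebra is $\frac12\mathbb Z_{\geq0}$-graded with $V_0=\C\vac$, and $V_+$ denotes the sum of its spaces of positive weight. A graded vertex algebra has a unique maximal proper graded ideal, and we write $L$ for the quotient. Group actions are even, preserve the grading, and are algebraic on each weight space.

Given homogeneous $a_1,\dots,a_r\in V$, let $N$ be an even integer that is at least the sum of any two of their weights. Put $\Pi(z)=\prod_{i<j}(z_i-z_j)^N$ and
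\[
\langle a_1,\dots,a_r\rangle=\Pi(z)\,Y(a_1,z_1)\cdots Y(a_r,z_r)\vac\in V[[z_1,\dots,z_r]].
\]
We extend this linearly to tensors, and use one large $N$ throughout each argument. By locality the series is supersymmetric in the pairs $(a_i,z_i)$. Associativity reads
\begin{equation}\label{eq:assoc}
\big(\Pi(z)\,Y(a_1,z_1)\cdots Y(a_r,z_r)\big)\big|_{z_i=w+t_i}=Y\big(\langle a_1,\dots,a_r\rangle(t),w\big),
\end{equation}
with expansion in nonnegative powers of the $t_i$.

\subsection{Associated varieties}
Let $C_2(V)$ be the span of the $a_{(-n)}b$ with $n\geq2$. The product $a_{(-1)}b$ makes $R_V=V/C_2(V)$ a supercommutative Poisson algebra, and $X_V$ is its reduced spectrum. Thus a point of $X_V$ is an even linear form $y$ on $V$ with $y(\vac)=1$ and
\[
y(Y(a,z)b)=y(a)y(b)+O(z^{-1}),
\]
where $O(z^{-1})$ stands for negative powers of $z$. A graded vertex algebra is strongly finitely generated if and only if $R_V$ is finitely generated \cite{Li05}.

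Let $E$ be a graded space of strong generators. The \emph{$E$-weight} of a normally ordered monomial in the $\partial^ia$, $a\in E$, is the sum of the weights of the factors $a$. Let $V_{\leq w}$ be the span of the monomials of $E$-weight at most $w$. This is a good increasing filtration \cite{Li04}: all products respect it, and the products $a_{(n)}b$ with $n\geq0$ lower it. The associated graded algebra is a quotient of $\Sym(\C[\partial]\otimes E)$.

\subsection{Invariant theory}
Let $G$ be a reductive group with identity component $G^\circ$.

\begin{lem}[Hilbert, Weyl \cite{Wey46}]\label{lem:weyl}
Let $E$ be a finite-dimensional $G$-supermodule and $\mathcal A=\Sym(\C[\partial]\otimes E)$. Then $\mathcal A^G$ is generated by polynomials of bounded degree. Each isotypic component of $\mathcal A$ is generated over $\mathcal A^G$ by polynomials of bounded degree.
\end{lem}

For even $E$ this is Hilbert's finiteness theorem combined with Weyl's polarization theorem. It then holds for multilinear tensors, and hence in the super case.

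Call a subspace $S$ of a finite-dimensional $G$-module \emph{unstable} if all invariant polynomials without constant term vanish on tuples of vectors of $S$. For a cocharacter $\mu$, let $P(\mu)\subset G^\circ$ be the parabolic subgroup whose Lie algebra is the sum of the nonnegative weight spaces of $\mu$.

\begin{lem}[Kempf \cite{Kem78}, Hesselink \cite{Hes78}]\label{lem:kempf}
If $S$ is unstable, there is a parabolic subgroup $P\subset G^\circ$ which contains the stabilizer of $S$ in $G^\circ$ and has the following property. Every maximal torus of $P$ has a cocharacter $\mu$ such that $P=P(\mu)$ and $S$ lies in the sum of the positive weight spaces of $\mu$.
\end{lem}

For $S=0$ we take $\mu=0$. We shall also use Dixmier's form of Schur's lemma in the following way. A nonzero cyclic module of countable dimension over a $\C$-algebra has a simple quotient, and all endomorphisms of this quotient are scalars.

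\subsection{Dual pairs}
From now on $V$ and $G$ satisfy the hypotheses of Theorem \ref{thm:main}. We put $U=V^G$ and write $\pi:V\to U$ for the invariant projection. For an irreducible $G$-module $E$, let $V_E$ be the isotypic component of type $E$. A \emph{dual pair} for $E$ consists of homogeneous $G$-maps $b:E\to V_r$ and $b^*:E^*\to V_{r'}$ such that $N_0=r+r'$ is an integer and
\[
b(e)_{(N_0-1)}\,b^*(f)=f(e)\vac .
\]
This is the most singular term of the operator product. So if the slots $i,j$ of $\langle\cdots\rangle$ contain $b(e)$ and $b^*(f)$, we can divide by $(z_i-z_j)^{N-N_0}$ and put $z_i=z_j$. The result is $\pm f(e)\prod_{l\neq i,j}(z_j-z_l)^{2N}$ times the series of the remaining slots. We call this operation \emph{contraction}.

\begin{lem}\label{lem:pairs}
Every irreducible $G$-module has a dual pair.
\end{lem}

\begin{proof}
Suppose that $b^*:E^*\to V_{r'}$ is nonzero in $L$. The ideal generated by its image contains $\vac$ and is spanned by vectors $c_{(n)}\partial^kb^*(f)$. Since $\partial V\subset V_+$, some $c_{(n)}b^*(f)$ equals $\vac$, with $c$ in some $V_r$. The resulting $G$-map $V_r\to E$ is onto, and a splitting of it is the required map $b$. Thus $E$ has a dual pair if $E^*$ occurs in $L$, and then $E$ occurs in $L$ as well.

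Let $E_1,E_2$ have dual pairs and let $0\neq\alpha\in E_1\otimes E_2$. Then $\langle(b_1\otimes b_2)\alpha\rangle$ is nonzero in $L$, because inserting $b_1^*,b_2^*$ and contracting recovers the coordinates of $\alpha$. Hence every summand of $E_1\otimes E_2$ occurs in $L$. The types occurring in $L$ are therefore closed under duals and tensor products. Since $L$ is faithful, all types occur.
\end{proof}

\section{A differential equation for correlation functions}\label{sec:ode}

Let $\overline V$ be the quotient of $V$ by the span of the $u_{(-n)}v$ with $u\in U$, $v\in V$ and $n\geq2$. The operators $u_{(-1)}$ make $\overline V$ an $R_U$-module, and $\overline V{}^G=R_U$. In this section all series are read in $\overline V$. For a set $I$ of slots put $D_I=\sum_{i\in I}\partial/\partial z_i$.

\begin{lem}\label{lem:cluster}
Let $\alpha\in(V^{\otimes I})^G$, $\beta\in V^{\otimes I^c}$ and $M=N|I||I^c|$. Then
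\[
D_I^{M}\langle\alpha\otimes\beta\rangle=\pm M!\,\langle\alpha\rangle\langle\beta\rangle,\qquad D_I^{M+1}\langle\alpha\otimes\beta\rangle=0 .
\]
\end{lem}

\begin{proof}
Put $z_i=w+t_i$ for $i\in I$, so that $D_I=\partial/\partial w$. By \eqref{eq:assoc},
\[
\langle\alpha\otimes\beta\rangle=\pm\prod_{i\in I,\,j\notin I}(w+t_i-z_j)^N\;Y(\langle\alpha\rangle(t),w)\langle\beta\rangle .
\]
The coefficients of $\langle\alpha\rangle$ lie in $U$, so the last factor equals $\langle\alpha\rangle(t)\langle\beta\rangle+O(w^{-1})$ in $\overline V$. The left side is therefore a polynomial of degree at most $M$ in $w$, with the stated top coefficient.
\end{proof}

\begin{prop}\label{prop:ode}
In each of its variables, a series $B=\langle a_0,\dots,a_r\rangle$ satisfies a monic linear differential equation whose coefficients are even elements of $R_U$.
\end{prop}

\begin{proof}
By symmetry and linearity it suffices to treat the variable $z_0$, with $a_0=a(e)$ for a homogeneous $G$-map $a:E\to V$ and $E$ irreducible of dimension $n$. Choose dual bases $e_i,e^i$ and consider the invariant tensor
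\[
\Omega=(e_1\wedge\dots\wedge e_n)\otimes(e^1\wedge\dots\wedge e^n)\in E^{\otimes n}\otimes(E^*)^{\otimes n}.
\]
Number the slots of $e\otimes\Omega$ from $0$ to $2n$, and let $\tau_k$ exchange the slots $0$ and $k$. Since $\Lambda^{n+1}E=0$, we have Cramer's rule
\[
e\otimes\Omega=\sum_{k=1}^n\tau_k(e\otimes\Omega).
\]
The tensor $\tau_k(e\otimes\Omega)$ is invariant in the slots $I_k=\{0,\dots,2n\}\setminus\{k\}$, and $e\otimes\Omega$ is invariant in the slots $I_0=\{1,\dots,2n\}$.

Apply $a\otimes b^{\otimes n}\otimes(b^*)^{\otimes n}$, where $b,b^*$ is a dual pair for $E$. Append $a_1,\dots,a_r$ in further slots and form the series. This gives an identity $P_0=P_1+\dots+P_n$. By Lemma \ref{lem:cluster}, with the same $M$ for all $k$, we have $D_{I_k}^{M+1}P_k=0$ and $D_{I_0}^MP_0=\pm M!\,\Theta B$. Here
\[
\Theta=\langle(b^{\otimes n}\otimes(b^*)^{\otimes n})\Omega\rangle\in R_U[[z_1,\dots,z_{2n}]],
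\]
and $B$ does not involve $z_1,\dots,z_{2n}$. The operators $D_I$ commute, so
\begin{equation}\label{eq:cramer}
\prod_{k=1}^nD_{I_k}^{M+1}\,(\Theta B)=0 .
\end{equation}
Contracting slot $j$ with slot $n+j$ for all $j$ turns $\Theta$ into $\pm n!\,\vac$ times a nonzero polynomial. The Taylor coefficients of $\Theta$ are homogeneous, so one of them is a nonzero scalar, say that of $z^\gamma$. Each $D_{I_k}$ is $\partial/\partial z_0$ plus derivatives in $z_1,\dots,z_{2n}$. Hence the coefficient of $z^\gamma$ in \eqref{eq:cramer} is a differential equation for $B$ in $z_0$ whose leading coefficient is this scalar.
\end{proof}

\begin{cor}\label{cor:fg}
The vertex algebra $U$ is strongly finitely generated. For each irreducible $E$ there is a finite-dimensional graded subspace $S_E\subset V_E$ with $V_E=S_E+(U_+)_{(-1)}V_E$.
\end{cor}

\begin{proof}
Fix a finite-dimensional $G$-stable space of strong generators of $V$. By Lemma \ref{lem:weyl} and induction on the filtration, the algebra $R_U$ is generated by the invariant components of monomials of bounded length. Likewise the $R_U$-module $\overline V_E$ is generated by the $E$-isotypic components of monomials of bounded length. These monomials are linear combinations of Taylor coefficients of finitely many series $\langle a_1,\dots,a_r\rangle$. By Proposition \ref{prop:ode}, all such coefficients lie in a finite module over a finitely generated subalgebra of $R_U$. The isotypic projections are $R_U$-linear. So $R_U$ is a finitely generated algebra and $\overline V_E$ is a finite $R_U$-module, which gives both claims.
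\end{proof}

\section{Construction of the twisted associated variety}\label{sec:twisted}

An element $\xi\in\g$ is a derivation of $V$ that commutes with $\partial$ and preserves the finite-dimensional weight spaces. So the fields $Y^\xi(a,z)=Y(e^{-z\xi}a,z)$ are mutually local. They are translation covariant for $\partial-\xi$, and $Y^\xi(a,z)\vac=e^{z(\partial-\xi)}a$. They therefore define a vertex algebra $V^\xi$, with products
\begin{equation}\label{eq:twprod}
a^\xi_{(n)}b=\sum_{j\geq0}\frac{(-1)^j}{j!}(\xi^ja)_{(n+j)}b .
\end{equation}
Taking for $\xi$ the tautological element of $\C[\g]\otimes\g$, we obtain a vertex algebra $\tV=\C[\g]\otimes V$ over $\C[\g]$. It is graded, with $\g^*$ in weight one, and $G$ acts on it. Put
\[
\tR=R_{\tV},\qquad \tX=X_{\tV}=\{(\xi,y):\xi\in\g,\ y\in X_{V^\xi}\}.
\]
The subalgebra $\C[\g]\subset\tV$ is central, and $\tR/\g^*\tR=R_V$. The inclusion $U\subset\tV^G$ induces the morphism $q$, which sends $(\xi,y)$ to $y|_U$.

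The next proposition does not use the faithfulness hypothesis.

\begin{prop}\label{prop:integral}
The algebra $\tR^G$ is a finite module over the subalgebra $B$ generated by $\C[\g]^G$ and the image of $V^G$.
\end{prop}

\begin{proof}
Let $E$ be a finite-dimensional $G$-stable space of strong generators, and grade $\mathcal P=\C[\g]\otimes\Sym E$ by $E$-weight. Let $\tR_{\leq w}$ be the image of $\mathcal P_{\leq w}$ in $\tR$. In $\tR$ we have $\partial a=\xi a$, and by \eqref{eq:twprod} the product $ab$ differs from $a_{(-1)}b$ by singular products. Induction on $w$ shows that a monomial of $E$-weight $w$ satisfies
\begin{equation}\label{eq:leading}
:\!\partial^{i_1}a_1\cdots\partial^{i_r}a_r\!:\ \equiv(\xi^{i_1}a_1)\cdots(\xi^{i_r}a_r)\pmod{\tR_{<w}} .
\end{equation}
In particular $\mathcal P\to\tR$ is onto.

Let $\mathcal S\subset\mathcal P^G$ be generated by $\C[\g]^G$ and by the image of $\Sym(\C[\partial]\otimes E)^G$ under $\partial^ia\mapsto\xi^ia$. Suppose that the elements of $\mathcal S$ without constant term vanish at $(\xi,y)\in\g\times E^*$. Then $\xi$ is nilpotent and the span of the $\xi^iy$ is unstable. This span is stable under $\xi$. By Lemma \ref{lem:kempf}, some cocharacter contracts $(\xi,y)$ to a point $(\xi',0)$, with $\xi'$ again nilpotent. So all of $\mathcal P^G_+$ vanishes at $(\xi,y)$. By the Nullstellensatz and the graded Nakayama lemma, $\mathcal P^G$ is a finite $\mathcal S$-module, with homogeneous generators $f_1,\dots,f_l$.

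By \eqref{eq:leading} and reductivity, an element of $\mathcal S$ of $E$-weight $w$ maps into $B+\tR^G_{<w}$. Induction on $w$ now gives $\tR^G_{\leq w}\subset\sum_iBf_i$.
\end{proof}

We regard an element of $\tV^G$ as an equivariant polynomial map $f:\g\to V$. Its value at a point $(\xi,y)$ of $\tX$ is $y(f(\xi))$.

\begin{lem}\label{lem:recover}
Let $(\xi,y)\in\tX$ and let $\xi_s$ be the semisimple part of $\xi$. For every $f\in\tV^G$, the number $y(f(\xi_s))$ depends only on $y|_U$.
\end{lem}

\begin{proof}
The series $y(\Pi(z)Y^\xi(a_1,z_1)\cdots Y^\xi(a_r,z_r)\vac)$ has bounded degree in $z_1$. By locality it has bounded degree in every variable, so it is a polynomial. Now $Y(a,z)=Y^\xi(e^{z\xi}a,z)$. Hence, if $\xi_sa_i=p_ia_i$ for all $i$, then $y\langle a_1,\dots,a_r\rangle$ is $e^{\sum p_iz_i}$ times a polynomial. So $y\langle\alpha\rangle$ is an exponential polynomial for every tensor $\alpha$. Applying $\xi_s$ in slot $i$ multiplies each of its terms by the exponent of $z_i$. This operation depends only on the function $y\langle\alpha\rangle$.

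The map $f$ is a sum of maps of the following form. Take irreducible modules $E_1,\dots,E_k$ and an invariant
\[
F\in(E_1\otimes E_1^*\otimes\dots\otimes E_k\otimes E_k^*\otimes V)^G,
\]
apply $\xi$ to every $E_i$, and pair $E_i$ with $E_i^*$. Let $\alpha$ be the image of $F$ under dual pairs for the $E_i$. Since $\alpha$ is invariant, $y\langle\alpha\rangle$ depends only on $y|_U$. Apply $\xi_s$ in the slots of the $E_i$, contract the $k$ pairs, and put the last variable equal to zero. The result is $y(f(\xi_s))$ times a fixed nonzero polynomial.
\end{proof}

\begin{thm}\label{thm:finite}
The morphism $q$ is finite and satisfies part (2) of Theorem \ref{thm:main}.
\end{thm}

\begin{proof}
Part (2) follows from Lemma \ref{lem:recover}, since $f(\xi)=f(\xi_s)$ for $f\in\C[\g]^G$. Suppose that $y$ vanishes on $U_+$. Comparing $(\xi,y)$ with the origin of $\tX$, we see that $\xi$ is nilpotent. So $B_+$ vanishes at $(\xi,y)$, and by Proposition \ref{prop:integral} so does $\tR^G_+$. Thus the fiber of $q$ over the origin is a point, and $q$ is finite by the graded Nakayama lemma.
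\end{proof}

\section{Exponents and modules at infinity}\label{sec:exp}

In this section and the next we fix a point $x\in X_U$. Our aim is to lift it to $\tX$.

\subsection{Modules twisted by a connection}
Let $K=\C((z^{-1}))$ and $A\in\g\otimes K$. Define $h(w,t)\in G(K[[t]])$, with $K$ now written in the variable $w$, by
\[
\partial_th=-h\,A(w+t),\qquad h(w,0)=1 .
\]
For $a,b\in V$ define $a_{[n]}b\in V\otimes K$ by $Y(h(w,t)a,t)b=\sum_n a_{[n]}b\;t^{-n-1}$.

An \emph{$A$-module} is a vector space $M$ with a bilinear map $(m,a)\mapsto m\,a(z)\in M((z^{-1}))$, extended $K$-linearly to $a\in V\otimes K$, such that $m\,\vac(z)=m$ and the following holds. For $m\in M$ and $N\geq\wt a+\wt b$, the series
\[
f(z,w)=(z-w)^N\,m\,a(z)b(w)=\pm(z-w)^N\,m\,b(w)a(z)
\]
agree, and therefore lie in $M[[z^{-1},w^{-1}]][z,w]$. Moreover
\begin{equation}\label{eq:module}
f(w+t,w)=t^N\sum_n m\,(a_{[n]}b)(w)\,t^{-n-1}.
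\end{equation}
Operators are written on the right, and the coefficients of the fields $a(z)$ are called \emph{modes}.

For $g\in G(K)$, the fields $(g(z)a)(z)$ make $M$ an $A^g$-module, where
\[
A^g=g^{-1}Ag-g^{-1}\partial_zg .
\]
Indeed, $h$ is replaced by $g(w)^{-1}h(w,t)g(w+t)$. We call this a \emph{gauge transformation}. It does not change the fields of $U$. An \emph{$x$-vector} is a nonzero $m\in M$ such that
\[
m\,u(z)=x(u)\,m+O(z^{-1})\quad\text{for all }u\in U .
\]

\subsection{Exponential decomposition}
Call $\psi\in V^*$ \emph{tame} if for each $a\in V$ there are a finite set $S\subset\C$ and an integer $d$ with
\begin{equation}\label{eq:tame}
\psi(Y(a,z)v)\in\bigoplus_{p\in S}e^{pz}z^d\,\C[z^{-1}]\quad\text{for all }v\in V .
\end{equation}

\begin{lem}\label{lem:tame}
The form $\phi=x\circ\pi$ is tame.
\end{lem}

\begin{proof}
We have $\phi(Y(u,z)v)=x(u)\phi(v)+O(z^{-1})$ for $u\in U$. Let $a\in V_E$. Since $\phi$ is invariant, we may assume $v\in V_{E^*}$. By Proposition \ref{prop:ode}, the series $z^N\phi(Y(a,z)v)$ satisfies a differential equation with constant coefficients, so it is an exponential polynomial. Choose $S$ and $d$ so that \eqref{eq:tame} holds for $a\in S_E$ and $v\in S_{E^*}$. The general case follows by induction on $\wt a+\wt v$, using Corollary \ref{cor:fg} and the identities
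\begin{align*}
\phi(Y(u_{(-1)}a,z)v)&=x(u)\phi(Y(a,z)v)\pm\sum_{j\geq0}z^{-j-1}\phi(Y(a,z)u_{(j)}v),\\
\phi(Y(a,z)u_{(-1)}v)&=x(u)\phi(Y(a,z)v)\pm\sum_{j\geq0}(-z)^{-j-1}\phi(Y(u_{(j)}a,z)v).\qedhere
\end{align*}
\end{proof}

The functions $e^{pz}$ are linearly independent over $\C(z)$. For tame $\psi$ we can therefore define $\psi\,a^{[p]}(z)\in V^*((z^{-1}))$ by
\[
\psi(Y(a,z)v)=\sum_pe^{pz}\,\big(\psi\,a^{[p]}(z)\big)(v).
\]
By locality, any one of the fields in $\Pi(z)\psi(Y(a_1,z_1)\cdots Y(a_r,z_r)v)$ can be moved to the left. So in each variable separately this series lies in a finite-dimensional space of exponential Laurent polynomials. Hence it has the form $\sum_pe^{p\cdot z}f_p(z;v)$, with $p=(p_1,\dots,p_r)$. The $f_p$ are Laurent polynomials, and both the finite set of exponents and an upper bound for the degrees are independent of $v$.

Taking $r=2$ and dividing by $(z_1-z_2)^N$ shows that the coefficients of $\psi\,a^{[p]}(z)$ are tame. So the modes of the $a^{[p]}(z)$ act on tame forms, and
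\[
f_p=\Pi(z)\;\psi\,a_1^{[p_1]}(z_1)\cdots a_r^{[p_r]}(z_r).
\]
In particular $a^{[p]}$ and $b^{[p']}$ are local, of the same order as $a$ and $b$. Comparing exponents of $w$ in \eqref{eq:assoc} gives, for each $c\in\C$,
\begin{equation}\label{eq:expassoc}
\sum_{p_1+\dots+p_r=c}e^{p\cdot t}f_p(w+t_1,\dots,w+t_r)=\psi\,\big(\langle a_1,\dots,a_r\rangle(t)\big)^{[c]}(w).
\end{equation}

\begin{prop}\label{prop:start}
There are $\xi_0\in\g$ and a $\xi_0$-module containing an $x$-vector.
\end{prop}

\begin{proof}
Let $M$ be the space generated from $\phi$ by the modes of all $a^{[p]}(z)$. It has countable dimension. For $u\in U$ and $c\neq0$, the field $u^{[c]}$ kills $\phi$, and by locality it kills $M$. By \eqref{eq:expassoc} and the independence of the exponentials $e^{p\cdot t}$, every invariant tensor $\sum a_1\otimes\dots\otimes a_r$ satisfies
\begin{equation}\label{eq:singlet}
\sum a_1^{[p_1]}(z_1)\cdots a_r^{[p_r]}(z_r)=0\ \text{ on }M\quad\text{if }p_1+\dots+p_r\neq0 .
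\end{equation}

Fix an irreducible $E$, dual bases $e_i,e^i$, and a dual pair $b,b^*$. Define a matrix of fields on $M$ by
\[
Z^p(w)_i^j=(z-w)^{N_0}\,b(e_i)^{[p]}(z)\;b^*(e^j)^{[-p]}(w)\big|_{z=w}.
\]
By \eqref{eq:expassoc} we have $\sum_pZ^p(w)=\mathrm{id}$, the sum being finite on each vector. Let $a:E\to V$ be any $G$-map. Applying \eqref{eq:singlet} to $\sum_jb^*(e^j)\otimes a(e_j)$ shows that the left side of
\begin{equation}\label{eq:proj}
\sum_jZ^p(w)_i^j\;a(e_j)^{[p']}(z)=\delta_{p,p'}\,a(e_i)^{[p']}(z)
\end{equation}
vanishes for $p\neq p'$. Summing over $p$ gives the case $p=p'$.

Take $a=b$ in \eqref{eq:proj} and contract with $b^{*[-p']}(w')$. This gives $Z^p(w)Z^{p'}(w')=\delta_{p,p'}Z^{p'}(w')$. Summing over $p'$, we find $Z^p(w)=Z^p(w')$. So the $Z^p$ are constant orthogonal idempotents. Their entries are local with all fields and independent of $w$, so they commute with all modes.

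Replace $M$ by a simple quotient. The entries of all $Z^p$ become scalars, and we obtain a semisimple operator $\xi_E=\sum_ppZ^p$ on each irreducible $E$. Put $a(z)=\sum_pa^{[p]}(z)$. By \eqref{eq:proj}, if $\xi_Ee=pe$, then $a(e)(z)=a(e)^{[p]}(z)$ and the other components vanish.

Let $\alpha\in(E_1\otimes E_2\otimes E_3)^G$, and let $\alpha_p$ be its component with eigenvalues $p_1,p_2,p_3$. Suppose that $p_1+p_2+p_3\neq0$. By \eqref{eq:singlet}, the product of fields attached to $(b_1\otimes b_2\otimes b_3)\alpha_p$ vanishes. Contracting with $b_1^*,b_2^*,b_3^*$ gives $\alpha_p=0$. So the operators $\xi_E$ kill all invariants in triple tensor products. That is, they are compatible with duals and tensor products. By Tannaka duality they come from an element $\xi_0\in\g$.

For eigenvectors $a,b$ of $\xi_0$, equation \eqref{eq:expassoc} is now \eqref{eq:module} with $h=e^{-t\xi_0}$. So $M$ is a $\xi_0$-module. The image of $\phi$ generates $M$, and it is an $x$-vector.
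\end{proof}

\section{Surjectivity}\label{sec:onto}

\subsection{The Rees algebra}
Choose a faithful self-dual $G$-module $Q$. Let $F^j\subset V$ be the sum of the $V_E$ with $E$ occurring in $(\C\oplus Q)^{\otimes j}$. Then $F^0=U$ and $\bigcup_jF^j=V$. Consider the vertex algebra
\[
\cW=\bigoplus_{j\geq0}\cW^j\subset V[\hbar],\qquad \cW^j=\hbar^jF^j,
\]
where $\hbar$ is central of weight one and $\partial\hbar=0$. The group $G$ acts on $\cW$, and $\cW^G=U[\hbar]$.

Let $\mathcal R\subset\C[G][\hbar]$ be generated by $\hbar$ and by $\hbar$ times the matrix coefficients of $Q$. It is a commutative graded vertex algebra with $\partial=0$, and $\cW\cong(V\otimes\mathcal R)^G$. The algebra $V\otimes\mathcal R$ has simple quotient $L$, so Corollary \ref{cor:fg} applies to it. Hence $\cW$ is strongly generated by a finite-dimensional graded $G$-stable subspace $\bigoplus_jE^j$, with $E^j\subset\cW^j$. On an $A$-module we let $\cW$ act by putting $\hbar=1$.

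\subsection{Top modes}
Fix a maximal torus $T\subset G$. Write $A=\sum_\beta A_\beta$, where $\beta$ runs over the roots and zero. Let $\nu$ be a rational cocharacter of $T$, and write $\nu(a)$ for its value on the weight of a $T$-eigenvector $a$. Let $s\geq0$ be rational, and assume that
\begin{equation}\label{eq:C1}
\deg A_\beta\leq-\nu(\beta)\quad\text{for all }\beta ,
\end{equation}
where $\deg$ is the degree in $z$. Then $z^\nu Az^{-\nu}$ has no positive powers of $z$. Let $\xi\in\g$ be its constant term.

For a $T$-eigenvector $a\in\cW^j$ put
\[
\hat a(z)=z^{-sj-\nu(a)}a(z),
\]
and extend linearly. Let $[a]$ be the constant term of $\hat a(z)$, which is zero unless $sj+\nu(a)$ is an integer. We call a series \emph{bounded} if it has no positive powers, and write $o(1)$ for one with only negative powers. A vector $m$ is \emph{bounded} if $m\,\hat a(z)$ is bounded for all $a\in\cW$.

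\begin{lem}\label{lem:top}
An $x$-vector $m$ is bounded provided that
\begin{equation}\label{eq:C2}
\deg m\,a(z)\leq sj+\nu(a)\quad\text{for all $T$-eigenvectors }a\in E^j,\ j\geq1 .
\end{equation}
The operators $[a]$ preserve the space of bounded vectors and make it a module over $R_{\cW^\xi}$.
\end{lem}

\begin{proof}
Let $a\in\cW^j$ and $b\in\cW^l$ be homogeneous $T$-eigenvectors. Put $\alpha=sj+\nu(a)$ and $\beta=sl+\nu(b)$. The coefficient of $t^k$ in $h(w,t)$ is $(-A)^k/k!$ plus terms involving derivatives of $A$. So \eqref{eq:C1} gives $w^\nu h(w,t)w^{-\nu}=e^{-t\xi}+o(1)$, coefficientwise in $t$. It follows that
\begin{equation}\label{eq:symbol}
w^{-\alpha-\beta}(a_{[n]}b)(w)=\widehat{a^\xi_{(n)}b}\,(w)+\sum_i\epsilon_i(w)\,\hat v_i(w).
\end{equation}
Here the sum is finite, the scalar series $\epsilon_i$ are $o(1)$, and the $v_i$ have weight less than $\wt a+\wt b-n-1$.

Suppose that $m\,\hat c(z)$ is bounded for $c=a$, for $c=b$, and for all $c$ of weight less than $\wt a+\wt b$. We claim that $m[a]\,\hat b(w)$ is bounded and that
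\begin{equation}\label{eq:claim}
w^{-\alpha-\beta}\,m\,(a_{[-n]}b)(w)=\delta_{n,1}\,m[a][b]+o(1)\quad\text{for }n\geq1 .
\end{equation}
Let $\alpha_0,\beta_0$ be the integer parts of $\alpha,\beta$, and let $\delta=\alpha+\beta-\alpha_0-\beta_0$, so that $0\leq\delta<2$. With $f$ as in \eqref{eq:module}, put
\[
F(z,w)=z^{-\alpha_0}w^{-\beta_0}(z-w)^{-N}f(z,w),\qquad F(w+t,w)=\sum_n\gamma_n(w)t^{-n-1}.
\]
By \eqref{eq:module} and \eqref{eq:symbol} we have $\deg\gamma_n\leq\delta$ for $n\geq0$, and hence $\deg\gamma_n\leq1$. Subtract the polar part:
\[
F=\sum_{n\geq0}\frac{\gamma_n(w)}{(z-w)^{n+1}}+r(z,w),\qquad r\in M[[z^{-1},w^{-1}]][z,w].
\]
When expanded for $z\gg w$, both $F$ and the polar part are bounded in $z$. When expanded for $w\gg z$, both are bounded in $w$. So $r\in M[[z^{-1},w^{-1}]]$.

If $\alpha$ is an integer, the coefficient of $z^0$ in the first expansion gives $w^{-\beta_0}\,m[a]\,b(w)=r(\infty,w)$, which is bounded. Otherwise $[a]=0$. This proves the first claim. For $n\geq1$, Taylor expansion of $r$ gives $\gamma_{-n}=\delta_{n,1}r(\infty,\infty)+O(w^{-1})$. Moreover
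\[
w^{-\alpha_0-\beta_0}\,m\,(a_{[-n]}b)(w)=\sum_{k\geq0}\binom{\alpha_0}{k}w^{-k}\gamma_{k-n}(w),
\]
and the terms with $k\geq1$ have degree at most $\delta-1$. If $\delta=0$, then $r(\infty,\infty)=m[a][b]$. If $\delta>0$, then $[a][b]=0$ and the right side is $o(1)$ after division by $w^\delta$. This proves \eqref{eq:claim}.

Now let $m$ be an $x$-vector satisfying \eqref{eq:C2}. Then $m\,\hat c(z)$ is bounded for the generators $c$, since $E^0\subset U$. Each weight space of $\cW$ is spanned by generators and by products $a_{(-n)}b$, $n\geq1$, with $a,b$ of smaller weight. All terms of \eqref{eq:symbol} other than $a_{(-n)}b$ have smaller weight. So \eqref{eq:claim} and induction on the weight show that $m$ is bounded.

Finally, let $m$ be any bounded vector. By the first claim, $m[a]$ is bounded. By \eqref{eq:symbol} and \eqref{eq:claim}, $m[a^\xi_{(-n)}b]=\delta_{n,1}m[a][b]$ for $n\geq1$.
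\end{proof}

\begin{lem}\label{lem:eigen}
If some $A$-module contains a bounded $x$-vector, then some $A$-module contains a bounded $x$-vector $m$ such that $m[a]=y(a)m$ for all $a\in\cW$, where $y\in X_{\cW^\xi}$.
\end{lem}

\begin{proof}
Let $M$ be the given module. The bounded $x$-vectors, together with zero, form a nonzero module over the finitely generated supercommutative algebra $R_{\cW^\xi}$. The odd elements of this algebra generate a nilpotent ideal. So the submodule $M_0$ killed by them is nonzero.

Let the modes act on $\operatorname{Hom}(M_0,M)$ through $M$, and let $M'$ be the subspace they generate from the inclusion $\iota$. Since the bounds are the same for all vectors of $M_0$, the series $\iota\,\hat a(z)$ are bounded. By locality, $m'a(z)$ has bounded degree for every $m'\in M'$. The axioms can be checked by evaluating on $M_0$, so $M'$ is an $A$-module, and $\iota$ is a bounded $x$-vector.

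Precomposition with $[a]$ commutes with the modes and sends $\iota$ to $\iota[a]$. These operators therefore form a commuting family of endomorphisms of $M'$. Take a simple quotient of $M'$ for the algebra generated by them and the modes. On this quotient they act by scalars $y(a)$, and the image of $\iota$ is the required vector.
\end{proof}

\subsection{Removing the growth}

\begin{thm}\label{thm:onto}
The morphism $q$ is surjective.
\end{thm}

\begin{proof}
Consider all data $(A,M,m,\nu,s)$, where $m$ is an $x$-vector in an $A$-module $M$, and $\nu$ and $s\geq0$ satisfy \eqref{eq:C1} and \eqref{eq:C2}. Such data exist by Proposition \ref{prop:start}: take $A=\xi_0$, $\nu=0$ and $s$ large.

For fixed $(A,M,m)$, the conditions on $(\nu,s)$ are finitely many linear inequalities with integer constant terms. Their linear parts belong to a finite set that depends only on the roots and on the weights of the $E^j$. So the minimum of $s$ is attained at a rational point, and its denominator is bounded independently of $(A,M,m)$. We may therefore choose data with $s$ as small as possible. By Lemmas \ref{lem:top} and \ref{lem:eigen} we may assume that $m[a]=y(a)m$ for a point $y\in X_{\cW^\xi}$ with $y|_U=x$.

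If $s=0$, then $y(\hbar)=1$. So $y$ is a point of the associated variety of $\cW^\xi/(\hbar-1)=V^\xi$. Then $(\xi,y)\in\tX$ lies over $x$, and we are done.

Suppose that $s>0$. Then $y(\hbar)=0$. Apply Proposition \ref{prop:integral} to $\cW$, keeping track of the grading by $j$. An invariant function of degree $j>0$ on the twisted associated variety of $\cW$ satisfies a monic equation that is homogeneous for this grading. Its coefficients are generated by $\C[\g]^G$, $U$ and $\hbar$, so all of them except the leading one are divisible by $\hbar$. Such a function therefore vanishes at $(\xi,y)$. Let $y_j$ be the restriction of $y$ to $E^j$. We conclude that the subspace
\[
S=\operatorname{span}\{\xi^iy_j: i\geq0,\ j\geq1\}\subset\bigoplus_{j\geq1}(E^j)^*
\]
is unstable. Let $P$ be the parabolic subgroup of Lemma \ref{lem:kempf}. Since $\xi$ preserves $S$, it lies in the Lie algebra of $P$.

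Put $\theta=\exp(2\pi i\nu)\in T$. The element $\xi$ has components only for roots with $\nu(\beta)\in\mathbb Z$, and $y_j(a)\neq0$ forces $sj+\nu(a)\in\mathbb Z$. So $\theta$ fixes $\xi$ and rescales each $y_j$. It preserves $S$, and hence lies in a maximal torus $T'$ of $P$. Both $T$ and $T'$ are maximal tori of the connected centralizer of $\theta$, so $k^{-1}T'k=T$ for some $k$ commuting with $\theta$. The element $g=z^{-\nu}kz^\nu$ involves only integer powers of $z$, so it lies in $G(K)$. The gauge transformation by $g$ replaces $\hat a(z)$ by $\widehat{ka}(z)$. It replaces $z^\nu Az^{-\nu}$ by its conjugate under $k^{-1}$, up to $O(z^{-1})$. It therefore preserves \eqref{eq:C1} and \eqref{eq:C2}, and replaces $(\xi,y)$ by $k^{-1}(\xi,y)$.

We may thus assume that $T'=T$. Lemma \ref{lem:kempf} then provides a cocharacter $\mu$ of $T$ with two properties.
\begin{enumerate}
\item If equality holds in \eqref{eq:C1}, then $\xi_\beta\neq0$, and so $\mu(\beta)\geq0$.
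\item If equality holds in \eqref{eq:C2}, then $y(a)\neq0$, and so $\mu(a)<0$.
\end{enumerate}
Replace $\nu$ by $\nu-\epsilon\mu$ for a small rational $\epsilon>0$. The inequalities \eqref{eq:C1} remain true, and all inequalities \eqref{eq:C2} become strict. So $s$ can be decreased, which contradicts its minimality.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Structure of the associated varieties}\label{sec:examples}

\subsection{Free generators and inner actions}
We say that $\g$ \emph{acts by currents} if there is an equivariant linear map $\xi\mapsto J^\xi$ from $\g$ to $V_1$ with $J^\xi_{(0)}=\xi$.

\begin{prop}\label{prop:product}
If $V$ is freely generated, or if $\g$ acts by currents, then $\tX\cong\g\times X_V$ as $G$-varieties over $\g$.
\end{prop}

\begin{proof}
Let $V$ be freely generated by a $G$-stable space $E$. Then $\tR$ is a quotient of $\C[\g]\otimes\Sym E$. By \cite{Li05}, the associated graded algebra of $\tV$ for the canonical decreasing filtration is generated by $\tR$ as a differential algebra. It is therefore a quotient of $\C[\g]\otimes\Sym(\C[\partial]\otimes E)$. The two have the same graded dimension, so $\tR=\C[\g]\otimes\Sym E$.

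If $\g$ acts by currents, then $[J^\xi_{(1)},Y(a,z)]=Y((J^\xi_{(1)}+z\xi)a,z)$, and $J^\xi_{(1)}$ commutes with $\xi$. Hence $\exp J^\xi_{(1)}$ is an isomorphism $V^\xi\to V$; compare the operators of \cite{Li97}. It is polynomial in $\xi$ and equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
(1) The regular semisimple locus is dense in $\g\times X_V$. By Theorem \ref{thm:main}, its image in $(\g\times X_V)\git G$ is the preimage of an open subset of $X_{V^G}$, over which $q$ is bijective. So $q$ is birational.

(2) Since $\tR/\g^*\tR=R_V$ is finite-dimensional, $\tX\to\g$ is finite. Its image is a closed cone. Suppose that it does not contain the Lie algebra of some one-dimensional torus $T_1\subset G$. Then the twisted associated variety for $T_1$ is a point, and $V^{T_1}$ is $C_2$-cofinite by Theorem \ref{thm:main}. So $V^{T_1}$ has only finitely many simple modules \cite{Zhu96}. But the weight spaces of $T_1$ in $V$ are infinitely many nonisomorphic simple modules \cite{DLM96}. Hence the image contains the Lie algebras of all such tori, and these are dense in $\g$. Thus $\tX\git G$ is finite and surjective over both $\g\git G$ and $X_{V^G}$.

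(3) In these cases $\tX\to\g$ is onto. So some $f\in\C[\g]^G$ is nonconstant on an irreducible component $Z$ of $\tX\git G$. The image $q(Z)$ is a closed Poisson subvariety of $X_{V^G}$. If $X_{V^G}$ had finitely many leaves, $q(Z)$ would be generically symplectic. Its Hamiltonian derivations would then span the derivations of the finite extension $\C(Z)$ of its function field. They all kill $f$, because $f$ is central. So $f$ would be constant on $Z$.

(4) Here $V^G=\mathcal H\otimes\mathcal C$, where $\mathcal H$ is the Heisenberg algebra generated by the $J^\xi$, with nondegenerate form $(\cdot,\cdot)$. So $X_{V^G}=\g^*\times X_{\mathcal C}$. The operator $\exp J^\xi_{(1)}$ fixes $\mathcal C$ and sends $J^\eta$ to $J^\eta+(\xi,\eta)\vac$. Under Proposition \ref{prop:product}, the map $q$ is therefore
\[
(\xi,y)\longmapsto\big(y|_\g+(\xi,\cdot),\;y|_{\mathcal C}\big).
\]
After a change of coordinates in the first factor, this is the product of the identity of $\g^*$ with the restriction map $X_V\git G\to X_{\mathcal C}$. It is finite and bijective by Theorem \ref{thm:main}.
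\end{proof}

If $V$ is freely generated, then $(\g\times X_V)\git G$ is normal, so it is the normalization of $X_{V^G}$. Let $\mathcal H(n)$, $\mathcal S(n)$ and $\mathcal E(n)$ denote the Heisenberg algebra, the $\beta\gamma$-system and the $bc$-system of rank $n$. We obtain the following examples. In the last line $\g$ is simple, $G$ is its adjoint group and $k\neq0$.
\[
\begin{array}{|c|c|c|}
\hline
V & G & \text{normalization of }X_{V^G}\\ \hline
\mathcal H(n) & O(n) & (\mathfrak{so}_n\oplus\C^n)\git O(n)\cong\C^n\\
\mathcal S(n) & GL_n & (\mathfrak{gl}_n\oplus\C^n\oplus(\C^n)^*)\git GL_n\cong\C^{2n}\\
\mathcal E(n) & GL_n & \mathfrak{gl}_n\git GL_n\cong\C^n\\
V^k(\g) & G & (\g\oplus\g)\git G\\ \hline
\end{array}
\]

\subsection{The small $\mathcal N=4$ superconformal algebra}
The algebra $V^k(\mathfrak n_4)$ is freely generated by the currents $J,J^\pm$ of $\mathfrak{sl}_2$, a Virasoro field, and four odd fields of weight $\frac32$. For $k\neq0$ the two-point functions in weights $1$ and $\frac32$ are nondegenerate, and these fields generate the algebra. So every group of graded automorphisms acts faithfully on the simple quotient.

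\begin{cor}
Let $k\neq0$ and let $G$ be a reductive group of graded automorphisms of $V^k(\mathfrak n_4)$. The associated variety of $V^k(\mathfrak n_4)^G$ is irreducible, with normalization
\[
(\g\oplus\mathfrak{sl}_2^*\oplus\C)\git G .
\]
For the group $U(1)$ of \cite{CLR22}, which acts on $J^\pm$ with weights $\pm1$, this is $\C^4$, and the normalization map is bijective.
\end{cor}

In the last case the coordinates on $\C^4$ are $\xi$, $J$, $J^+J^-$ and the Virasoro field. Two of them have weight one, while the orbifold has only one field of weight one. So $q$ is not an isomorphism.

\begin{rem}
For outer actions on simple quotients, the varieties $X_{V^\xi}$ can be nontrivial deformations of $X_V$. Let $V=L_{-3/2}(\mathfrak n_4)$ and let $G=SL_2$ be the group of outer automorphisms. Then $X_V$ is the nilpotent cone of $\mathfrak{sl}_2$ \cite{AKM23}. On the other hand $V^G=L_{-3/2}(\mathfrak{sl}_2)$ \cite{CGL20}, which equals $V^{-3/2}(\mathfrak{sl}_2)$ and has associated variety $\mathfrak{sl}_2^*$. By Theorem \ref{thm:main}, every regular semisimple coadjoint orbit lies in the image of some $X_{V^\xi}$ with $\xi\neq0$. We do not know whether $X_{V^\xi}$ is nonempty for every simple $V$ and every $\xi$. If it is, the proof of Theorem \ref{thm:cons}(3) shows that no orbifold by a reductive group of positive dimension is quasi-lisse.
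\end{rem}

\end{document}
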